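# Pseudoperiodic Monodromy and Stable Families of Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Matsumoto and Montesinos-Amilibia that, in genus at least two, monodromy is a bijection from the topological types of minimal degenerating families onto the conjugacy classes of pseudoperiodic mapping classes of negative twist. After stable reduction, a family is cut into a product and finitely many linear pieces. Injectivity then follows from the uniqueness of extremal quasiconformal maps, and surjectivity from an identity between Dehn twists.

&nbsp;

When a family of Riemann surfaces over a disk has a singular central fiber, a circuit around that fiber induces a mapping class of a smooth fiber. Matsumoto and Montesinos-Amilibia determined which classes arise and showed that the class determines the topology of a minimal family [MM1, Theorem 1]. Their proof is the subject of the monograph [MM2]. We will derive the full theorem from six textbook facts, stated below. The argument needs no Nielsen invariants, continued fractions, or moduli of stable curves, and amphidrome curves require no separate treatment.

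Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge2$, homeomorphisms preserve orientation, and $\simeq$ means isotopic. A Riemann surface is of *finite type* if it is a compact one with finitely many points removed.

## 1. Roots of multitwists

A system $C$ of disjoint simple closed curves on $\Sigma$, possibly empty, is *admissible* if all components of $\Sigma-C$ have negative Euler characteristic. For $a:C\to\mathbb Z$ put $T^a=\prod_{c\in C}T_c^{a(c)}$. Here $T_c$ is the right-handed Dehn twist, as in the monodromy of $xy=t$. It has screw number $-1$ in the convention of [MM1].

**Fact 1** [FM, Lemma 3.17]. *The mapping class $T^a$ determines the system $\{c\in C: a(c)\neq0\}$ up to isotopy, together with the exponents on it.*

**Fact 2** [FM, Proposition 3.20]. *Restriction defines a homomorphism from the group of mapping classes preserving $C$ to the mapping class group of $\Sigma-C$, in which components and punctures may be permuted. Its kernel consists of the classes $T^a$.*

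**Fact 3** (Nielsen, Fenchel; [FM, Theorem 7.1]). *On a connected, finitely punctured closed surface of negative Euler characteristic, each mapping class of finite order contains an automorphism of some complex structure of finite type.*

**Fact 4** (Teichmüller; [Be, Ab]). *Each isotopy class of homeomorphisms between two connected Riemann surfaces of finite type and negative Euler characteristic contains exactly one quasiconformal map of least dilatation.*

A mapping class $f$ is *pseudoperiodic* if it preserves an admissible system $C$ and induces a class of finite order on $\Sigma-C$ (see [Ni, MM1]). By Fact 2, some positive power $f^N$ equals some $T^n$. If $f^{\alpha}$ is the first positive power returning $c\in C$ to itself with its orientation, the *screw number* of $c$ is $-\alpha\, n(c)/N$. One discards the curves of screw number zero and calls $f$ *of negative twist* if the remaining screw numbers are negative.

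Thus $f$ is pseudoperiodic of negative twist if and only if

$$f^N=T^n\quad\text{for some } N\ge1,\text{ some admissible } C,\text{ and some } n:C\to\mathbb Z_{>0}. \tag{1}$$

For the "if" part, note that (1) makes $f$ commute with $T^n$, so that $f$ preserves both $C$ and $n$ by Fact 1. We write $\mathcal P_g^-$ for the set of conjugacy classes satisfying (1).

## 2. Minimal family

A *degenerating family* is a proper holomorphic surjection $\varphi:M\to D$, with connected fibers, from a nonsingular complex surface to a disk, which is a smooth $\Sigma$-bundle over $D-\{0\}$. It is *minimal* if $M$ contains no $(-1)$-curve. Two families are *topologically equivalent* if $\varphi' H=h\varphi$ for some homeomorphisms $H:M\to M'$ and $h:(D,0)\to(D',0)$.

Let $\mathcal S_g$ be the set of equivalence classes of minimal families. The monodromy along a positive circuit of $0$ is a conjugacy class $\rho(M)$ of mapping classes, and it depends only on the equivalence class of $M$.

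**Theorem 1** (Matsumoto and Montesinos-Amilibia). *For $g\ge2$, the map $\rho$ takes its values in $\mathcal P_g^-$, and $\rho:\mathcal S_g\to\mathcal P_g^-$ is a bijection.*

In proving this we may rescale and shrink $D$. Indeed, a radial homeomorphism onto a smaller disk that is the identity near $0$ lifts to $M$ by parallel transport along radii.

The proof in [MM2] rests on the construction and uniqueness of generalized quotients. Earle and Sipe [ES] treated the realization of multitwists, and Imayoshi [I] gave another proof of surjectivity. The use of a stable family with a cyclic action is also known. Takamura [Ta] constructs degenerations as cyclic quotients, and the relation to monodromy is developed by Ashikaga [As] and by Ashikaga and Matsumoto [AM].

The closest work on injectivity is that of Terasoma [Te]. Using moduli of curves with cyclic action and versal deformations, he connects families with equal monodromy by analytic deformations. The congruence (5) below appears in [Te, §4]; see also Reyes [R, Theorem 5.2].

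Our simplification has two sources. In §4 we write the topological equivalence down directly, from a map between stable curves. In §5 we deduce the congruence from Fact 2, without analyzing $f$ on annuli. The second theorem of [MM1], on conjugacy invariants, is neither used nor reproved.

## 3. Stable family

The plan is to describe a family by a stable curve, an automorphism of that curve, and an integer at each node.

Let $G=\langle\tau\rangle$ be cyclic of order $N$, and let $\chi$ be its character with $\chi(\tau)=e^{-2\pi i/N}$. A *stable $G$-family* is a normal surface $X$ with a holomorphic $G$-action and a proper holomorphic map $t:X\to\Delta$ onto a disk, such that:

- $\gamma^*t=\chi(\gamma)t$ for all $\gamma\in G$;
- the fibers $X_t$, $t\ne0$, are smooth and connected of genus $g$;
- $Y=X_0$ is a connected nodal curve, and all components of its smooth part $Y^\circ$ have negative Euler characteristic;
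- $t$ is a submersion away from the nodes, and near a node $p$ the surface has the form $x_+x_-=t^{n(p)}$.

The positive integer $n(p)$ is an analytic invariant of the germ $(X,p)$, so $n$ is $G$-invariant. The action on $Y$ need not be faithful. We regard $X/G$ as fibered by $t^N$.

**Fact 5** (minimal models; [BHPV, III.6 and III.8]). *A normal surface fibered properly over a disk, with smooth fibers of genus $g$ away from $0$, becomes a minimal family upon resolving its singular points and successively contracting $(-1)$-curves. Up to isomorphism over the disk, the result depends only on the bimeromorphic class of the surface over the disk.*

We write $M(X)$ for the minimal family obtained from $X/G$.

**Fact 6** (stable reduction; [DM], [BHPV, III.10]). *For a degenerating family over a small disk and every sufficiently divisible $N$, the pullback by $t\mapsto t^N$ is bimeromorphic, equivariantly and over $\Delta$, to a stable $G$-family.*

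The action here is that of the deck group, which extends to the stable model because that model is unique. Consequently, after shrinking the disk, every minimal family is some $M(X)$.

Call a point of $Y$ *special* if it is a node, or an isolated fixed point of some element of $G$ acting on $Y$. The special points form a finite $G$-invariant set $P$. The letter $b$ will denote a branch of $Y$ at a special point, and $+,-$ the two branches at a node.

**Lemma 1.** *For each branch $b$ at $p\in P$ there is a holomorphic function $x_b$ near $p$ in $X$, restricting to a coordinate on $b$ centered at $p$, with the following properties. At a smooth point of $Y$, $(x_b,t)$ is a chart. At a node, $(x_+,x_-,t)$ identifies $X$ with $x_+x_-=t^{n(p)}$. Finally,*

$$\gamma^*x_{\gamma b}=\lambda(\gamma,b)\,x_b\qquad(\gamma\in G) \tag{2}$$

*for constants $\lambda(\gamma,b)$ of modulus one.*

*Proof.* At a smooth point of $Y$ take a centered chart $(x,t)$. The stabilizer acts on the cotangent line of $Y$ by a character $\lambda$. Replace $x$ by the average of $\lambda(\gamma)^{-1}\gamma^*x$ over the stabilizer. Then $(x,t)$ is still a chart, and $\gamma^*x=\lambda(\gamma)x$. Transport $x$ to the other points of the orbit by elements of $G$.

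At the nodes begin with any presentations $x_+x_-=t^{n(p)}$. Both $x_b$ and $\gamma^*x_{\gamma b}$ vanish exactly on the branch opposite to $b$, to order $n(p)$. By normality their ratio is a unit, so there is a unique expression

$$\gamma^*x_{\gamma b}=\lambda(\gamma,b)\,e^{w(\gamma,b)}x_b$$

with $|\lambda(\gamma,b)|=1$ and $w(\gamma,b)$ a holomorphic germ whose value at $p$ is real. Uniqueness and $\gamma^*t=\chi(\gamma)t$ give

$$w(\gamma\eta,b)=\eta^*w(\gamma,\eta b)+w(\eta,b),\qquad w(\gamma,+)+w(\gamma,-)=0 .$$

Let $v_b$ be the average of $w(\gamma,b)$ over $\gamma\in G$. Then $v_b=\eta^*v_{\eta b}+w(\eta,b)$ and $v_++v_-=0$. Hence the functions $e^{v_b}x_b$ have all the required properties. ∎

Multiply $t$ by a large $R>0$, and multiply $x_b$ by $R^{n(p)/2}$ at nodes and by $R$ at the other special points. After shrinking the base, we may then assume that $\Delta=\{|t|<1/4\}$, and that the charts are disjoint and valid for $|x_b|<2$, $t\in\Delta$.

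Let $V_p\subset X$ be the part of the chart at $p$ where $|x_b|\le1$ for every branch $b$ at $p$. Let $K_b$ be the disk $|x_b|\le 1$ in the branch $b$, and let $B$ be the closure of $Y-\bigcup K_b$.

**Lemma 2.** *There is an equivariant homeomorphism over $\Delta$,*

$$X\cong (B\times\Delta)\cup\bigcup_{p\in P}V_p, \tag{3}$$

*which is the identity on each $V_p$. Here $G$ acts diagonally on $B\times\Delta$, and the pieces are glued along $|x_b|=1$ by matching $(x_b,t)$.*

*Proof.* The closure of $X-\bigcup V_p$ is a manifold with boundary, on which $t$ is a proper submersion. By a partition of unity, choose a connection on it whose horizontal spaces are $\ker dx_b$ near the boundary component $|x_b|=1$. By (2), averaging over $G$ preserves this condition. Parallel transport along the radii of $\Delta$ now gives an equivariant trivialization by $B\times\Delta$ that preserves $x_b$ on the boundary. ∎

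Fix $0<r<1/4$. By (3), the fiber $X_r$ is obtained from $Y$ by replacing $K_+\cup K_-$, at each node $p$, with the annulus $V_p\cap X_r$. The cores $|x_+|=|x_-|$ of these annuli form an admissible system $C$, which we index by the nodes. Let $\kappa:X_r-C\to Y^\circ$ be any homeomorphism that is the identity off the annuli.

**Lemma 3.** *The monodromy of $M(X)$ is represented by a homeomorphism $f$ of $X_r$ such that $f(C)=C$, $f^N\simeq T^n$, and $\kappa f\kappa^{-1}\simeq\tau$ on $Y^\circ$.*

*Proof.* Over the circle $|t|=r$ define a flow $\theta_s$ covering $t\mapsto e^{is}t$ as follows. It fixes the first coordinate on $B\times\Delta$, and it fixes $x_b$ on $V_p$ if $p$ is not a node. If $p$ is a node, it acts on $V_p$ by

$$x_\pm\longmapsto x_\pm\exp\Big(is\,\frac{\log|x_\pm|}{\log r}\Big).$$

This respects the equation $x_+x_-=t^{n(p)}$ and the gluing, and by (2) it commutes with $G$.

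Away from its central fiber, $M(X)$ is $(X-Y)/G$. Its monodromy is therefore $f=\tau\theta_{2\pi/N}$, which preserves $C$ and satisfies $f^N=\theta_{2\pi}$. The map $\theta_{2\pi}$ is the identity off the annuli. Across the annulus at $p$, the ratio $\log|x_+|/\log r$ runs from $0$ to $n(p)$, so $\theta_{2\pi}$ makes $n(p)$ right-handed twists there.

Finally, $\kappa f\kappa^{-1}$ agrees with $\tau$ outside the punctured disks at the nodes. The two are isotopic by the Alexander trick. ∎

By (1), this shows that $\rho$ takes its values in $\mathcal P_g^-$.

## 4. Injectivity

Let $X$ and $X'$ be stable $G$-families, both prepared as in §3. Primes mark the objects belonging to $X'$.

**Lemma 4.** *Suppose that there is an equivariant homeomorphism $k:Y\to Y'$ with $n'\circ k=n$. Then there is an equivariant homeomorphism $H:X\to X'$ over $\Delta$ that maps $P$ onto $P'$ and is biholomorphic near $P$.*

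*Proof.* Equivariance gives $k(P)=P'$, and we use $k$ to identify the two sets of branches. We first adjust $k$ so that it maps each $K_b$ onto $K'_b$ by a rotation:

$$x'_b\circ k=\mu_bx_b\ \text{ on }K_b,\qquad|\mu_b|=1,\qquad \mu_+\mu_-=1\ \text{ at each node}. \tag{4}$$

The map $Y-P\to(Y-P)/G$ is an unbranched covering. Choose one branch $b$ in each orbit. The corresponding punctured disks project to disjoint punctured disks with coordinates $x_b^{\ell}$, where $\ell$ is the number of rotations of $K_b$ induced by its stabilizer. The same holds for $Y'$, with the same numbers $\ell$.

A parametrized disk about a puncture is unique up to ambient isotopy. So we can isotope the map induced by $k$ on the quotients until it is the identity in these coordinates. The isotopy lifts, and the lift is equivariant by uniqueness of lifts. Now $(x'_b\circ k)^\ell=x_b^\ell$, so $k$ is a rotation on each chosen disk. By (2) it is a rotation on every $K_b$, and equivariance reads

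$$\mu_{\gamma b}\,\lambda(\gamma,b)=\lambda'(\gamma,b)\,\mu_b. \tag{$*$}$$

At a node $p$, both $\lambda(\gamma,+)\lambda(\gamma,-)$ and $\lambda'(\gamma,+)\lambda'(\gamma,-)$ equal $\chi(\gamma)^{n(p)}$. Hence $\mu_+\mu_-$ is constant on each orbit of nodes; write this constant as $e^{-2i\beta}$. On every branch at these nodes, precompose $k$ with $x_b\mapsto x_be^{i\beta\psi(|x_b|)}$, where $\psi$ is continuous, equals $1$ on $[0,1]$, and vanishes beyond $3/2$. This change is equivariant and achieves (4).

Using (3), define $H$ to be $k\times\mathrm{id}$ on $B\times\Delta$, and by $x'_b=\mu_bx_b$, $t'=t$ on $V_p$. By (4) and $n'=n$, the latter map is a linear isomorphism $V_p\to V'_p$, and the definitions agree along the boundaries. Equivariance follows from $(*)$. ∎

**Lemma 5.** *If $H$ is as in Lemma 4, then $M(X)$ and $M(X')$ are topologically equivalent.*

*Proof.* At a point of $Y-P$, the stabilizer acts trivially on $Y$ nearby. The averaging in Lemma 1 therefore gives a chart $(x,t)$ in which it fixes $x$. If the stabilizer has order $m$, then $(x,t^m)$ is a chart on $X/G$. Thus $X/G$ and its reduced central fiber are nonsingular outside the image of $P$, and likewise for $X'$.

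The homeomorphism $X/G\to X'/G$ induced by $H$ is biholomorphic near that image. Resolve the singular points of $X/G$, and transport the resolution to $X'/G$ by this map. We obtain a topological equivalence $Z\to Z'$ of nonsingular families. It is biholomorphic near all singular points of the reduced central fibers, so it matches their irreducible components and preserves the arithmetic genus $p_a$ of each.

Any topological equivalence with this last property survives the contraction of a $(-1)$-curve. To see this, note that it preserves the intersection numbers of components. (Signs cause no ambiguity, since distinct components meet nonnegatively.) A $(-1)$-curve is a component $E$ with $p_a(E)=0$ and $E^2=-1$, so the $(-1)$-curves of $Z$ and $Z'$ correspond. Contraction collapses such a curve to a point, so the equivalence descends when a corresponding pair is contracted. The arithmetic genus of another component $\Gamma$ increases by $\binom{\Gamma\cdot E}{2}$ on both sides, so the property persists.

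Repeating this step, we arrive at an equivalence of minimal families. By Fact 5 these are $M(X)$ and $M(X')$. ∎

*Proof of injectivity.* Take two minimal families with conjugate monodromies. By Fact 6 we may write them as $M(X)$ and $M(X')$ with the same $N$. Let $f,f'$ be as in Lemma 3, and choose a homeomorphism $u:X_r\to X'_r$ with $ufu^{-1}\simeq f'$.

Taking $N$th powers gives $uT^nu^{-1}\simeq T^{n'}$. By Fact 1 we may assume that $u(C)=C'$ and $n'\circ u=n$. Then $\kappa'u\kappa^{-1}:Y^\circ\to Y'^\circ$ extends to a homeomorphism $k:Y\to Y'$ with $n'\circ k=n$. By Fact 2 and Lemma 3,

$$\tau^{-1}k\tau\simeq k\quad\text{on }Y^\circ .$$

On each component of $Y^\circ$, replace $k$ by the extremal map in its isotopy class. This does not change the induced bijection of punctures, so $k$ still extends over the nodes. Since $\tau$ is conformal, $\tau^{-1}k\tau$ is also extremal on each component. The uniqueness in Fact 4 gives $\tau^{-1}k\tau=k$. Lemmas 4 and 5 now show that the two families are topologically equivalent. ∎

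## 5. Surjectivity

Let $f^N=T^n$ as in (1), and represent $f$ by a homeomorphism with $f(C)=C$. We construct a stable curve from $f$, smooth it in several ways, and compare the resulting monodromies with $f$.

*The stable curve.* Let $W,fW,\dots,f^{m-1}W$ be a cycle of components of $\Sigma-C$. By Fact 3, $W$ has a complex structure of finite type with an automorphism $\sigma\simeq f^m|W$. Transport the structure to $f^iW$ by $f^i$. Put $\tau=f$ on $f^iW$ for $i<m-1$, and $\tau=\sigma f^{1-m}$ on $f^{m-1}W$.

Doing this for every cycle gives a holomorphic automorphism $\tau\simeq f$ of $\Sigma-C$. Since $\tau^N$ is conformal and isotopic to the identity, it is the identity by Fact 4. Collapsing each curve of $C$ to a node produces a stable curve $Y$ with $Y^\circ=\Sigma-C$. As $\tau$ permutes the punctures in the same way as $f$, it defines an action of $G$ on $Y$. By §1, $n$ is a $G$-invariant function on the nodes.

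*The smoothings.* Define $P$ as in §3. Linearize the stabilizer of one branch in each orbit, and transport the coordinate by $G$. After scaling, this gives coordinates $x_b$ on the branches of $Y$ that satisfy (2), with the disks $|x_b|<2$ disjoint in the normalization. For a node $q$ with branches $\pm$, put $\Lambda(\gamma,q)=\lambda(\gamma,+)\lambda(\gamma,-)$. Then

$$\Lambda(\gamma\eta,q)=\Lambda(\gamma,\eta q)\,\Lambda(\eta,q).$$

Choose one node $p$ in each orbit. On its stabilizer $G_p$, the function $\Lambda(\cdot,p)$ is a character, so it equals $\chi^{e_p}$ for some integer $e_p$. Call a $G$-invariant function $\nu$ from the nodes to $\mathbb Z_{>0}$ *compatible* if

$$\nu(p)\equiv e_p \pmod{|G_p|} \tag{5}$$

at each chosen node. Such functions clearly exist.

Let $\nu$ be compatible. At each node $\tau^ip$ with $0<i<|G/G_p|$, multiply one coordinate by a constant of modulus one so that $\Lambda(\tau^i,p)=\chi(\tau^i)^{\nu(p)}$. Together with (5) and the identity for $\Lambda$, this gives

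$$\Lambda(\gamma,q)=\chi(\gamma)^{\nu(q)}\quad\text{for all }\gamma\in G\text{ and all nodes }q. \tag{6}$$

Remove from $Y$ the disks $|x_b|\le1/2$ at the nodes, and take the product of what remains with $\Delta=\{|t|<1/4\}$. For each node $q$ attach the surface

$$\{(x_+,x_-,t):\ |x_\pm|<2,\ t\in\Delta,\ x_+x_-=t^{\nu(q)}\}$$

by matching $(x_b,t)$ where $1/2<|x_b|<2$. The two attaching regions are disjoint because $|x_+x_-|<1/4$. The resulting surface $X(\nu)$ has the form (3), so it is Hausdorff and proper over $\Delta$. By (6), formula (2) extends the diagonal action of $G$ over the attached pieces.

Both $\Sigma$ and the fiber $X(\nu)_r$ arise from $Y$ by replacing each $K_+\cup K_-$ with an annulus. Identify them by a homeomorphism that is the identity off the annuli and takes the cores to $C$. Thus $X(\nu)$ is a stable $G$-family with central fiber $Y$, and the identification serves as $\kappa$ in Lemma 3.

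*The comparison.* Let $f_\nu$ be the monodromy of $M(X(\nu))$ given by Lemma 3, viewed as a mapping class of $\Sigma$. Then $f_\nu^N=T^\nu$, and $f_\nu$ and $f$ both induce the class of $\tau$ on $\Sigma-C$. By Fact 2, $f_\nu=T^af$ for some $a:C\to\mathbb Z$. Write $\tau a=a\circ\tau^{-1}$, so that $fT^af^{-1}=T^{\tau a}$. Then

$$T^\nu=(T^af)^N=T^{a+\tau a+\dots+\tau^{N-1}a}\,T^n ,$$

and Fact 1 yields

$$\nu(p)-n(p)=|G_p|\sum_{q\in Gp}a(q). \tag{7}$$

We apply (7) twice. First take any compatible $\nu$. Then (7) gives $n(p)\equiv\nu(p)\pmod{|G_p|}$, so $n$ is itself compatible.

Now take $\nu=n$. Then (7) says that the corresponding $a$ has sum zero on every orbit. Taking partial sums along each orbit, we can write $a=d-\tau d$ with $d:C\to\mathbb Z$. Therefore

$$f_n=T^{d-\tau d}f=T^d\,f\,T^{-d}.$$

The minimal family $M(X(n))$ thus has monodromy conjugate to $f$. This completes the proof of Theorem 1. ∎

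## 6. Acknowledgment

Besides the debts recorded in §2, several classical devices have been borrowed. The averaging in Lemma 1 is H. Cartan's method, and Lemma 2 is an equivariant form of Ehresmann's theorem. The flow in Lemma 3 is of the kind used by Clemens [Cl]. Obtaining equivariance from the uniqueness of extremal maps is a familiar argument for periodic maps, and the smoothing in §5 is the usual plumbing construction. The topological nature of blowing down, needed in Lemma 5, is also treated in [MM2].
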